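# The no-$\pi^2$ conjecture in DIS at next-to-leading large $n_f$: all-order proof and consequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the physical anomalous dimensions of the non-singlet structure functions $F_2$, $F_3$ and $F_L$ in deep-inelastic scattering (DIS) in massless QCD. We prove that, in the $C$-scheme, the coefficients of the two highest powers of $n_f$ are single-valued multiple zeta values. This holds at every order in $\alpha_s$, for every Mellin moment, and for both abelian and non-abelian colour factors. It establishes the no-$\pi^2$ conjecture for these terms with no restriction on the transcendental weight. The proof works in exactly four dimensions and does not use hatted $\zeta$-values, whose known form breaks down at weight 12. As an application we determine the $\pi$-dependent part of the $\overline{\rm MS}$ coefficient function for $F_L$ at next-to-leading large $n_f$ to all orders.

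---

The Mellin moments of the splitting functions and coefficient functions in inclusive DIS are given by massless propagator integrals (p-integrals). The non-singlet anomalous dimensions are now known at four loops for all moments $N$ [1], and at five loops for $N=2$ and $N=3$ [2]. In the $\overline{\rm MS}$ scheme these results contain the even values $\zeta_4$ and $\zeta_6$ of the Riemann $\zeta$-function.

Jamin and Miravitllas conjectured [3] that such powers of $\pi^2$ drop out of Euclidean physical quantities if the coupling is defined in the $C$-scheme [4]. Davies and Vogt [5] tested this for the physical anomalous dimensions in DIS at the fourth order and, for low $N$, at the fifth order. Baikov and Chetyrkin [6] then showed that the conjecture holds whenever the even $\zeta$-values in the p-integrals can be absorbed into $\varepsilon$-dependent 'hatted' constants.

Such a representation has been established through five loops [7], and to all orders for products of $\Gamma$-functions [8]. However, it meets an obstruction at weight 12 [9], and $\zeta_{12}$, $\zeta_3\zeta_{12}$ and $\zeta_{14}$ are not absorbed in deep expansions of the four-loop master integrals [10]. To our knowledge, all-order information on the conjecture in DIS has been confined to the highest power of the number of flavours $n_f$ [11,12]. The next power, which has been computed to four loops [13], involves irreducible two- and three-loop integrals with non-integer indices.

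In this letter we prove the conjecture for that next power, at all orders and all $N$. From weight 8 on, the absence of $\pi$ depends on the basis chosen for the multiple zeta values (MZVs), so a precise formulation is needed. We use the $\mathbb Q$-algebra $\mathcal Z^{\rm sv}$ of single-valued MZVs [14,15]. Through weight 10 it is generated by $\zeta_3$, $\zeta_5$, $\zeta_7$ and $\zeta_9$. Under the standard period conjecture, no non-zero element of $\mathcal Z^{\rm sv}$ is $\pi^2$ times an MZV. Our proof does not rely on that conjecture.

Let $F_a=C_a\,q_{\rm ns}$, $a=2,3,L$, be a moment of a flavour non-singlet structure function, i.e., both currents couple to the open quark line. $N$ is any even or odd moment provided by the operator-product expansion (OPE). With $a_s=\alpha_s/4\pi$ and $\mu^2=Q^2$ we write

$$
K_a=\frac{d\ln F_a}{d\ln Q^2}=-\gamma+\beta\,\frac{d\ln C_a}{da_s}=\sum_{n\ge0}a_s^{\,n+1}K_a^{(n)},\qquad \beta=-\sum_{k\ge0}\beta_k\,a_s^{\,k+2}. \tag{1}
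$$

The coefficients of $a_s^{\,n+1}$ in $\gamma$ and of $a_s^{\,n}$ in $C_a$ are denoted by $\gamma^{(n)}$ and $c_a^{(n)}$. The leading large-$n_f$ term of $\beta_0$ is $b=-\frac23 n_f$. The $C$-scheme coupling, for $C=0$, is defined by

$$
\frac{d\hat a}{d\ln\mu^2}=-\frac{\beta_0\,\hat a^2}{1-\hat a\,\beta_1/\beta_0},\qquad \hat a=a_s+O(a_s^3). \tag{2}
$$

We expand at large $n_f$, and say that a term $a_s^{\,k}n_f^{\,j}$ has *degree* $k-j$. The quantities $K_2$, $K_3$ and $R=C_L/C_2$ start at degree one. Our main result is

$$
K_2,\;K_3,\;R\;\in\;\mathcal Z^{\rm sv}[C_F,C_A,n_f][[\hat a]]\quad\text{through degree two, for all }N. \tag{3}
$$

Thus the coefficients of $\hat a^{\,n+1}n_f^{\,n}$ and $\hat a^{\,n+1}n_f^{\,n-1}$ in $K_2$ and $K_3$ are single-valued for every $n$. Since $K_L=K_2+d\ln R/d\ln Q^2$, the same follows for the two highest powers of $n_f$ in $K_L$.

The proof has four steps. We show that **(a)** a class of four-dimensional p-integrals has single-valued expansions, **(b)** this class contains all integrals needed through degree two, **(c)** a four-dimensional renormalization of these integrals differs from $\overline{\rm MS}$ only by normalizations and a change of the coupling, and **(d)** the resulting coupling is related to $\hat a$ by single-valued coefficients.

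**(a)** Consider p-integrals in $D=4$ whose indices are integers shifted by small complex parameters $\lambda$. We call a function of these parameters *sv* if it has the form $h/\Lambda$. Here $\Lambda$ is a product of linear forms with rational coefficients, and $h$ is holomorphic at the origin with Taylor coefficients in $\mathcal Z^{\rm sv}$. The sv functions form a ring.

If $f$ has only poles of this linear type, and $Pf$ is sv for a non-zero polynomial $P$ over $\mathbb Q$, then $f$ is sv. To see this, clear the poles and apply to the Taylor coefficients a $\mathbb Q$-linear map with kernel $\mathcal Z^{\rm sv}$. This map commutes with multiplication by $P$, which is injective on power series. In particular, spurious factors of $\Lambda$ can be cancelled. An sv function therefore remains sv on any rational linear subspace that is not contained in its polar set.

Our basic integrals are

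$$
I_m=\int\prod_{i=1}^m\frac{d^4x_i}{\pi^2}\,w_i(x_i)\prod_{i=1}^{m-1}|x_i-x_{i+1}|^{-2\alpha_i}\;\mathcal N,\qquad w_i(x)=|x|^{-2u_i}\,|x-e|^{-2v_i}, \tag{4}
$$

where $e$ is a unit vector and $\mathcal N$ is a rational polynomial in the scalar products of the $x_i$ and $e$. They are defined by analytic continuation. To justify the manipulations below, include a factor $(1+x^2)^{-\kappa}$ in each $w_i$. All integrals then converge for sufficiently negative indices and large $\kappa$. For generic indices the continuation is regular at $\kappa=0$, so terms proportional to $\kappa$ arising from partial integrations drop out.

We first remove the numerator. Let $T_\alpha$ denote the convolution with $|x|^{-2\alpha}/\pi^2$. As operators,

$$
T_\alpha\,\partial^\mu=\partial^\mu T_\alpha,\qquad T_\alpha\,x^\mu=x^\mu T_\alpha+\frac{\partial^\mu\,T_{\alpha-1}}{2(\alpha-1)},\qquad w\,\partial^\mu=\partial^\mu w-(\partial^\mu w). \tag{5}
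$$

The function $\partial^\mu w$ is a sum of linear polynomials times functions $w$ with shifted indices. Starting from $x_1$, eq. (5) moves all components of $\mathcal N$ and all derivatives to the end of the chain. There they form a differential operator with polynomial coefficients, acting on a function that is invariant under rotations about $e$.

Partial integration in $x_m$ turns this operator into a polynomial. Averaging over the rotations turns that into a polynomial in $x_m^2$ and $(x_m-e)^2$, which can be absorbed into $w_m$. Hence $I_m$ is a finite sum of integrals with $\mathcal N=1$ and integer-shifted indices. The coefficients are rational functions of the indices with linear denominators.

For $\mathcal N=1$ the integral reduces to two dimensions. Associate to $x$ the complex number $z=x\cdot e+i|x_\perp|$, so that $x^2=|z|^2$ and $(x-e)^2=|1-z|^2$. Let $z'$ belong to a second point $x'$. The distance $(x-x')^2$ is linear in the cosine of the angle between $x_\perp$ and $x'_\perp$, and it runs from $|z-z'|^2$ to $|z-\bar z'|^2$. The angular average is therefore

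$$
\big\langle\,|x-x'|^{-2\alpha}\big\rangle=\frac{|z-z'|^{2-2\alpha}-|z-\bar z'|^{2-2\alpha}}{4(\alpha-1)\,{\rm Im}\,z\;{\rm Im}\,z'}. \tag{6}
$$

For a rotationally invariant $f$, extended to the lower half plane by $f(\bar z)=f(z)$, it follows that

$$
{\rm Im}\,z\;(T_\alpha f)(z)=\frac1{\alpha-1}\int_{\mathbb C}\frac{d^2z'}{\pi}\,|z-z'|^{2-2\alpha}\,{\rm Im}\,z'\,f(z'),\qquad \int\frac{d^4x}{\pi^2}\,f=2\int_{\mathbb C}\frac{d^2z}{\pi}\,({\rm Im}\,z)^2f . \tag{7}
$$

The factors ${\rm Im}\,z$ cancel at all inner points of the chain, and we obtain

$$
I_m=-\frac12\int\prod_{i=1}^m\frac{d^2z_i}{\pi\,|z_i|^{2u_i}|1-z_i|^{2v_i}}\;(z_1-\bar z_1)(z_m-\bar z_m)\prod_{i=1}^{m-1}\frac{|z_i-z_{i+1}|^{2-2\alpha_i}}{\alpha_i-1}. \tag{8}
$$

This reduction is familiar from graphical functions for unit indices [15], and from dimensional recursions for conformal ladders with arbitrary indices [16]. The single-valued structure of two-dimensional ladders is discussed in ref. [17].

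Eq. (8) is a sum of genus-zero closed-string integrals

$$
\int\prod_{i=1}^m\frac{d^2z_i}{\pi}\prod_{0\le i<j\le m+1}|z_i-z_j|^{2s_{ij}}\;\omega(z)\,\omega'(\bar z),\qquad z_0=0,\quad z_{m+1}=1. \tag{9}
$$

Here $\omega$ and $\omega'$ are rational functions over $\mathbb Q$ with poles only at $z_i=z_j$. These integrals are meromorphic in $s$ with linear poles, and we use two published results about them.

- If $\omega$ and $\omega'$ are Parke–Taylor factors, i.e., $1/[z_1(z_2-z_1)\cdots(1-z_m)]$ up to permutations of $z_1,\dots,z_m$, then (9) is sv at $s=0$ [18–20].
- The Parke–Taylor forms are a basis of the twisted cohomology [18]. Any other $\omega$ or $\omega'$ therefore reduces to them by partial integration, with coefficients in $\mathbb Q(s)$.

By the division argument above, all integrals (9) are sv. In eq. (8) the exponents of non-adjacent pairs $z_i,z_j$ vanish. This is not a pole, since the integrand is regular when such a pair coincides. Thus $I_m$ is sv around any integer values of its indices.

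Now close a p-integral to a vacuum graph by joining its external vertices by an extra line. We call the vacuum graph *admissible* if each of its three-connected minors is planar and has at most four loops. This property passes to subgraphs and contractions. It is also preserved if a line is replaced by a two-point graph with an admissible closure [21].

The only three-connected planar graphs with at most four loops are the tetrahedron, the wheel with four spokes and the prism. In dual coordinates each of them consists of two adjacent points $0$ and $e$ and a chain as in eq. (4), with $m=2,3,3$, respectively. For the wheel one has $v_2=0$, which is a regular value. The one-loop integral is the case $m=1$.

The result does not depend on which line is the external one. This is the glue-and-cut symmetry, see ref. [7]. To see it here, take the complete graph on the $m+2$ dual points, with generic indices that add up to $2(m+1)$. Setting any one distance to unity just fixes the dilatations. The integral converges if all indices are close to $4/(m+2)$, so all choices agree there and after continuation. Numerators correspond to non-positive integer indices, which are regular values.

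A p-integral with an admissible closure can be evaluated from the inside out, along its decomposition into three-connected components [21]. Each step either merges lines in series or replaces one of the four two-point graphs above by a single line. Tensor reduction in four dimensions only introduces rational numbers, and the index of the new line is an integer plus the sum of the regulators it contains. We conclude:

$$
\text{A p-integral with admissible closure, any numerator and one regulator per line is sv.} \tag{10}
$$

**(b)** Consider the amputated forward amplitude for two currents of momentum $q$ and an off-shell quark of momentum $p$, in the Landau gauge and at generic Euclidean momenta. It is infrared finite, since every cut that separates the currents from the external quarks contains two quark lines.

Normalize the gluon field such that its propagator carries a factor $a_s$ and its self-couplings carry a factor $1/a_s$. The degree of a graph is then the number of gluon lines, minus the number of self-couplings, minus the number of closed quark loops. By Euler's formula, this is the number of loops of the *reduced* graph, in which every closed quark loop is shrunk to a point.

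A connected piece of the reduced graph with $r$ attachments to the open quark line and $l$ loops of its own contributes $r-1+l$ to the degree. The case $r=1$ vanishes by colour conservation. Let a *chain* be a gluon line with any number of quark bubbles. Through degree two there are then only the following possibilities besides the Born graph:

1. one or two chains with both ends on the open line;
2. three chains that join the open line to a three-gluon vertex or to a quark triangle;
3. one chain containing a self-energy with one reduced loop. This is a ghost loop, a loop with two cubic vertices (each a tree vertex or a quark triangle), or a loop on a quartic vertex (a tree vertex or a quark box).

Close such a graph $\Gamma$ by a line joining either the two currents or the two ends of the open line. After removing the gluon self-energy insertions, the closed graph has at most four loops, and it has four loops only if it contains a quark triangle. The same is true for the closures of the self-energies. A non-planar graph with at most four loops is a subdivision of $K_{3,3}$, up to attached trees, and so contains no triangle. Hence both closures of $\Gamma$ are admissible.

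Now work in $D=4$ and multiply every propagator by $(\mu^2/k^2)^{\lambda_l}$, with an independent $\lambda_l$ for each line. The large-$q$ expansion of the regularized graph is [22]

$$
\Gamma\;\sim\;\sum_{H}\;(\Gamma/H)\circ\mathcal T\,H . \tag{11}
$$

Here $H$ runs over the subgraphs that carry the large momentum, and $\mathcal T$ expands $H$ in its soft momenta. Each term is the product of a p-integral depending on $q$ and one depending on $p$. Their closures are a subgraph and a contraction, respectively, of the two closures of $\Gamma$. By (10), each coefficient in the expansion is an sv function times powers of $\mu^2/Q^2$ and $\mu^2/p^2$ with exponents linear in $\lambda$.

**(c)** We renormalize with Speer's evaluator $\mathcal W$ [23]. It takes the constant Laurent term successively in each $\lambda_l$, and averages over all orderings of the lines. It maps sv functions into $\mathcal Z^{\rm sv}$. It commutes with the expansion (11), since it is an average of contour integrals that avoid the poles.

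Moreover, $\mathcal Wf=f(0)$ for holomorphic $f$, and $\mathcal W(fg)=\mathcal Wf\cdot\mathcal Wg$ if $f$ and $g$ depend on disjoint sets of regulators. The renormalized position-space amplitudes therefore factorize whenever the vertices split into two separated clusters. Minimal subtraction in dimensional regularization has the same property [24]. By the general equivalence theorem [23,25], the two prescriptions differ by finite local counterterms. There is one counterterm for each superficially divergent one-particle irreducible graph, and it carries the colour factor and the powers of the coupling and of $n_f$ of that graph.

For one-loop graphs these counterterms are rational. They depend only on the logarithmically divergent term at large loop momentum. This term yields $e^{\gamma_E\varepsilon}\,\Gamma(\varepsilon+\lambda)/\Gamma(2+\lambda)$, with $\lambda=\sum_l\lambda_l$, times a rational function of $\varepsilon$ and the $\lambda_l$. Its finite part is rational in both prescriptions.

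We add these counterterms to the Feynman rules of the analytic scheme. This defines a scheme $\mathcal W'$, with coupling $\bar a$, that agrees with $\overline{\rm MS}$ on all one-loop graphs. The new vertices arise from contractions, so the conclusion of step (b) still holds.

The amplitudes in $\mathcal W'$ equal the $\overline{\rm MS}$ amplitudes computed at the coupling $\bar a$ with additional finite vertices. These vertices come from graphs with at least two loops. We do not know their coefficients, and they need not respect gauge invariance.

However, a one-particle irreducible graph with at least two loops has at least one reduced loop. Each such vertex therefore raises the degree by at least one. Through degree two it can occur only in the Born graph or in a graph with a single chain.

Only four kinds of counterterms fit into these graphs: those of the currents, the quark kinetic term, the quark-gluon vertex and the gluon kinetic term. There is no mass scale, and the longitudinal gluon counterterm drops out in the Landau gauge. The global symmetries then make each of them a multiple of the corresponding tree term.

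Denote the last three multiples by $\delta_2$, $\delta_1$ and $\delta_3$. In dimensional regularization they can be removed by rescaling the fields, which changes the coupling to

$$
a_s=\bar a\,\frac{(1+\delta_1)^2}{(1+\delta_2)^2\,(1+\delta_3)}=\bar a+O(\bar a^3). \tag{12}
$$

The rescaled Lagrangian differs from that of QCD only by gluon self-couplings and ghost terms that raise the degree. These first enter graphs with two reduced loops, and hence contribute at degree three.

Take the trace of the amplitude with $p_\mu\gamma^\mu$, keep the terms of order $p^N$ and their spin-$N$ part in $p$, and project on the structure function $a$. These operations have rational coefficients. We call the result $G_a$, normalized like $C_a$.

In $\overline{\rm MS}$ this projection selects the unique non-singlet operator of twist two and spin $N$. The OPE and eq. (12) thus give, through degree two,

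$$
G_a^{\mathcal W'}(\bar a,\ell,\ell_p)=\xi_a\;C_a(a_s,\ell)\;A(a_s,\ell_p),\qquad \ell=\ln\frac{Q^2}{\mu^2},\quad \ell_p=\ln\frac{p^2}{\mu^2}. \tag{13}
$$

Here $A$ is the off-shell operator matrix element. The factors $\xi_a$ collect the normalizations of the fields and currents, including the finite renormalization associated with $\gamma_5$. They do not depend on $Q^2$, and $\xi_L=\xi_2$.

By step (b), the left-hand side of eq. (13) has coefficients in $\mathcal Z^{\rm sv}[\ell,\ell_p]$. The unknown $\xi_a$ and $A$ cancel in

$$
K_a=\partial_\ell\ln G_a^{\mathcal W'}\quad(a=2,3),\qquad R=G_L^{\mathcal W'}/G_2^{\mathcal W'}. \tag{14}
$$

Since $G_{2,3}=1+O(\bar a)$, these quantities have coefficients in $\mathcal Z^{\rm sv}[\ell]$ through degree two when they are expanded in $\bar a$.

**(d)** It remains to relate $\bar a$ to $\hat a$. The ratio $R$ does not depend on $\mu$. The beta function of $\bar a$ is therefore

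$$
\bar\beta=-\sum_k\bar\beta_k\,\bar a^{\,k+2}=\frac{\partial_\ell R}{\partial_{\bar a}R}. \tag{15}
$$

All terms of $R$ contain a factor $C_F$, and $\partial_{\bar a}R$ starts with $c_L^{(1)}=4C_F/(N+1)$. Hence $\bar\beta$ has single-valued coefficients through degree two, i.e., the $n_f^{\,k}$ term of every $\bar\beta_k$ is single-valued. Eq. (12) gives $\bar\beta_0=\beta_0$ and $\bar\beta_1=\beta_1$.

Write $\hat a=\bar a\,(1+\rho)$, where $\rho=O(\bar a^2)$ is of degree one. Through degree two the right-hand side of the differential equation (2) is $-\beta_0\hat a^2-\beta_1\hat a^3$. Comparing it with $\bar\beta\,d\hat a/d\bar a$, we find

$$
b\,\bar a^2\Big(\bar a\,\frac{d\rho}{d\bar a}-\rho\Big)=-\sum_{k\ge2}\bar\beta_k\,\bar a^{\,k+2},\qquad\text{i.e.,}\qquad \rho=-\sum_{k\ge2}\frac{\bar\beta_k}{(k-1)\,b}\;\bar a^{\,k}, \tag{16}
$$

with each $\bar\beta_k$ taken at its highest power of $n_f$. All coefficients of $\rho$ are single-valued. The quantities (14) start at degree one, so substituting $\bar a=\hat a\,(1-\rho)$ is sufficient through degree two. This proves (3). Other rational values of the parameter $C$ only add a rational redefinition of the coupling.

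We now translate this result to $\overline{\rm MS}$. Below, $\simeq$ denotes equality up to single-valued terms. All quantities on the right-hand sides are taken at their highest power of $n_f$. Eq. (16) also relates $\hat a$ to $a_s$ if $\bar\beta_k$ is replaced by $\beta_k$. For $a=2,3$ the degree-one part of (3) and eq. (1) give

$$
c_a^{(k)}\Big|_{n_f^{\,k-1}}\simeq-\frac{\gamma^{(k)}}{k\,b}, \tag{17}
$$

and the degree-two part gives

$$
K_a^{(n)}\Big|_{n_f^{\,n-1}}\simeq-\sum_{k=2}^{n}\frac{n-k+1}{k-1}\;\frac{\beta_k}{b}\;K_a^{(n-k)} . \tag{18}
$$

Eq. (18) extends the fifth-order $\zeta_4$ relation of ref. [5], at this power of $n_f$, to all orders and all $\pi$-dependent constants.

It can be compared with the diagram results at $N=2$ quoted in ref. [5]. With a tilde denoting the coefficient of $\zeta_4$, these are

$$
\tilde\gamma^{(4)}=\tfrac{128}{81}\,C_Fn_f^4+\big(\tfrac{2752}{81}C_A-\tfrac{128}{3}C_F\big)C_Fn_f^3+\dots,\qquad
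\tilde c_2^{(4)}=\tfrac{16}{27}\,C_Fn_f^3+16\,(C_A-C_F)\,C_Fn_f^2+\dots \tag{19}
$$

The $n_f^4$ and $n_f^3$ terms of $-\tilde\gamma^{(4)}-4\beta_0\,\tilde c_2^{(4)}$ vanish. This is what eqs. (17) and (18) require, since $\beta_4$ has no $\zeta_4\,n_f^4$ term.

For $F_L$ we obtain a prediction that needs no further diagram calculation. We insert eq. (17) and the transformation of the coupling into $C_L=R\,C_2$, and use that the leading large-$n_f$ terms of $C_L$ are rational. For all $n$ and $N$ this yields

$$
c_{L,\rm ns}^{(n)}\Big|_{n_f^{\,n-2}}\simeq-\frac1b\sum_{k=2}^{n-1}\Big[\frac{\gamma^{(k)}}{k}+\frac{n-k}{k-1}\,\beta_k\Big]\,c_{L,\rm ns}^{(n-k)} . \tag{20}
$$

All quantities on the right-hand side are known to all orders. The $\beta_k$ are given in ref. [26]. With $y=b\,a_s$, the other two read [11,12]

$$
\gamma=\frac{C_F\,a_s\,\Gamma(4+2y)}{3\,\Gamma(1-y)\,\Gamma(1+y)\,\Gamma(2+y)^2}\bigg[\sum_{j=2}^{N}\frac{2}{j+y}+\frac{1+y}{2+y}-\frac{(1+y)^2}{(N+y)(N+1+y)}\bigg], \tag{21}
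$$

$$
c_{L,\rm ns}^{(n)}=b^{\,n-1}\frac{d^{\,n-1}}{dt^{\,n-1}}\;\frac{8\,C_F\,e^{5t/3}\,\Gamma(N+t)}{(1-t)(2-t)(N+1+t)\,\Gamma(N)\,\Gamma(1+t)}\bigg|_{t=0}. \tag{22}
$$

The $\Gamma$-functions in eq. (21) equal a rational function of $y$ times $\exp(-2\zeta_3y^3+3\zeta_4y^4-6\zeta_5y^5+10\zeta_6y^6+\dots)$. Eq. (20) therefore gives no $\zeta_4\,n_f^2$ term at four loops, in agreement with ref. [5]. Its first non-trivial instance is

$$
c_{L,\rm ns}^{(5)}\Big|_{n_f^3}\simeq\frac89\,\zeta_4\,\frac{C_F^2\,n_f^3}{N+1}\Big(4S_1(N)-3-\frac{2}{N(N+1)}\Big). \tag{23}
$$

This term, and those at the next order, also follow from the fixed-order theorem of refs. [6,7]. Eq. (20) holds at every order, including those that involve weight 12 and beyond.

In summary, the two highest powers of $n_f$ in the non-singlet physical anomalous dimensions for $F_2$, $F_3$ and $F_L$ contain only single-valued MZVs in the $C$-scheme, at all orders in the coupling and all moments. The obstruction to the hatted representation does not affect these terms. In $\overline{\rm MS}$ this result fixes the $\pi$-dependent parts of the physical anomalous dimensions and of the longitudinal coefficient function through eqs. (18) and (20).

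We have not proved the conjecture for lower powers of $n_f$, nor for the singlet sector. At the next power of $n_f$ the non-planar graph $K_{3,3}$ appears with non-integer indices, and the reduction (8) does not apply to it. That class of diagrams is the natural place to look for an extension of the present result, or for a violation of the conjecture.
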